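\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Dependent percolation and isoperimetry on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dependent site percolation on an arbitrary graph of bounded degree that satisfies an isoperimetric inequality of dimension $d>1$. We prove that there is an infinite open cluster as soon as each site depends on at most $s$ sites and is closed with probability at most $c\,s^{-1/(d-1)-\eps}$. The exponent $1/(d-1)$ is optimal. A version for blocks, also with the optimal exponent, gives a percolation phase under polynomial decoupling on every such graph of polynomial growth. This removes rough transitivity from the existence theorem of Candellero and Teixeira, and lowers their decoupling exponent to $(d_u-d)/(d-1)$, where $d_u$ is the growth exponent. The proof replaces renormalization by boxes with a sparse network of paths built from multicommodity flows.
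\end{abstract}

\section{Introduction}

The first question about percolation on an infinite graph is whether it has a supercritical phase. Benjamini and Schramm \cite{BS} asked whether an isoperimetric inequality of dimension larger than one is enough. For independent percolation this is now known to be true \cite{Cut,HST}.

On $\Z^d$, dependent models are handled by renormalization. Sites are grouped into boxes, and the boxes form a copy of the same lattice. A general graph has no such self-similarity. Candellero and Teixeira \cite{CT} found a substitute for it in graphs that are roughly transitive and grow polynomially, and they asked how far their assumption on the decay of dependence could be relaxed.

In this article we show that isoperimetry alone supplies a renormalization step. We also determine the exponent that relates the range of dependence to the admissible density of closed sites.

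\subsection{Graphs under consideration}

Throughout, $G=(V,E)$ is infinite and connected, with degrees at most $\Delta$. We write $\partial A$ for the edge boundary of $A\subset V$, and $B(A,n)$ for the set of sites within distance $n$ of $A$. We put $\bar v(n)=\sup_x|B(x,n)|$.

\begin{Definition}
For $c_i>0$ and $d>1$, the graph $G$ satisfies $\mathcal I(c_i,d)$ if $|\partial A|\ge c_i|A|^{1-1/d}$ for every finite $A\subset V$.
\end{Definition}

This is our only geometric hypothesis. We assume no symmetry and no bound on the growth.

\subsection{Main results}

Let $\P$ be the law of a random field $(Y_x)_{x\in V}$ with values in $\{0,1\}$, and call $x$ open if $Y_x=1$. We say that $\P$ \emph{percolates} if there is almost surely an infinite open cluster. The following is the decoupling condition of \cite{CT}, with a general rate.

\begin{Definition}
The law $\P$ satisfies $\mathcal D(\eta)$ if
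\[
\P[\mathcal G\cap\mathcal G']\le(\P[\mathcal G]+\eta(r))\,\P[\mathcal G']
\]
for all $x\in V$, all integers $r\ge1$, and all events $\mathcal G\in\sigma(Y_y:\dist(x,y)\le r)$ and $\mathcal G'\in\sigma(Y_y:\dist(x,y)\ge2r)$.
\end{Definition}

\begin{Theorem}\label{t:dec}
Let $G$ satisfy $\mathcal I(c_i,d)$, and suppose that for some $\eps\in(0,1)$
\begin{equation}\label{e:rate}
\liminf_{r\to\infty}\ \eta(r)\,\bar v(4r)^{\eps}\Big(\frac{\bar v(4r)}{r^d}\Big)^{1/(d-1)}=0 .
\end{equation}
Then there is $p_*=p_*(G,\eta)<1$ such that every law satisfying $\mathcal D(\eta)$ and $\inf_x\P[Y_x=1]\ge p_*$ percolates. In particular, if $\bar v(r)\le c_ur^{d_u}$ for $r\ge1$, this holds for $\eta(r)=c_\alpha r^{-\alpha}$ whenever
\[
\alpha>\frac{d_u-d}{d-1}.
\]
\end{Theorem}

Theorem~1.6 of \cite{CT} requires rough transitivity and $\alpha>2d_u^2d/(d-1)-d_l/2$, where $d_l$ is a lower growth exponent. When $d_u=d$, Theorem~\ref{t:dec} allows every $\alpha>0$.

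In the next result the dependence need not respect the geometry of $G$. A \emph{dependency system} is a family of finite sets $N(x)\subset V$ such that $x\in N(x)$, and $y\in N(x)$ if and only if $x\in N(y)$. We call $\P$ \emph{$s$-dependent} if, for some dependency system with $|N(x)|\le s$, each $Y_x$ is independent of $(Y_y)_{y\notin N(x)}$.

\begin{Theorem}\label{t:s}
Let $G$ satisfy $\mathcal I(c_i,d)$ and let $\beta>1/(d-1)$. There is $c=c(\Delta,c_i,d,\beta)>0$ such that, for every $s\ge1$, every $s$-dependent law with $\sup_x\P[Y_x=0]\le c\,s^{-\beta}$ percolates. If $|B(x,n)|\asymp n^d$ uniformly in $x$, this statement is false for every $\beta<1/(d-1)$.
\end{Theorem}

Both positive statements follow from a criterion at a single scale. Given an integer $r\ge1$, call $x$ \emph{spoiled} if $B(x,r-1)$ contains a closed site.

\begin{Definition}
The law $\P$ is \emph{$(r,v,q)$-sparse} if there is a dependency system with $|B(N(x),r-1)|\le v$ for all $x$, such that
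\[
\P[z_1,\dots,z_j\text{ are all spoiled}]\le q^j
\]
whenever $z_i\notin N(z_{i'})$ for all $i\ne i'$.
\end{Definition}

\begin{Theorem}\label{t:main}
Let $G$ satisfy $\mathcal I(c_i,d)$ and let $\eps\in(0,1)$. There is $c_*=c_*(\Delta,c_i,d,\eps)>0$ such that every $(r,v,q)$-sparse law with
\begin{equation}\label{e:main}
q\le c_*\,v^{-\eps}\Big(\frac{r^d}{v}\Big)^{1/(d-1)}
\end{equation}
percolates. Moreover, each site lies in an infinite open cluster with probability at least $1-\eps$.
\end{Theorem}

The bound \eqref{e:main} is optimal up to the factor $v^{-\eps}$. We show this for $r=1$ in Section~\ref{ss:spheres}. In Section~\ref{ss:horn} we show it when the sets $N(x)$ are balls, for all real $1<d<d_u$.

\begin{Remark}
The limits of these results are as follows.
\begin{enumerate}[a)]
\item The theorem of \cite{CT} also gives uniqueness of the infinite cluster and a tail bound for finite clusters. Uniqueness fails in our generality, for instance on two copies of $\Z^2$ joined by an edge. We do not study finite clusters.
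\item Our proof uses $\mathcal D(\eta)$ at one scale, and Section~\ref{ss:horn} shows optimality only for that one-scale hypothesis. We do not know whether using all scales together lowers the exponent when $d_u>d$.
\item We do not treat decoupling inequalities with a purely additive error. In particular there is no conflict with the cylinder model of \cite{TW} discussed in \cite[Section~7.3]{CT}. The covariance bound for that model gives no decay for balls at a distance comparable to their radius.
\end{enumerate}
\end{Remark}

\subsection{Transitive graphs}

Let $G$ be transitive with superlinear growth. By the theorems of Gromov and Trofimov, either $|B(x,n)|\asymp n^d$ for an integer $d\ge2$, or the growth is faster than every power. In the first case $G$ satisfies an isoperimetric inequality of dimension $d$. In the second case it satisfies one of every finite dimension, and we set $d=\infty$. See \cite{Tro,CSC} and \cite[Sections~4 and~5]{Woe}. Since always $\bar v(n)\le\Delta^{n+1}$, Theorems~\ref{t:dec} and~\ref{t:s} give the following.

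\begin{Corollary}
On a transitive graph of superlinear growth, the infimum of the exponents $\beta\ge0$ for which the first assertion of Theorem~\ref{t:s} holds is $1/(d-1)$, read as $0$ if $d=\infty$. The conclusion of Theorem~\ref{t:dec} holds for $\eta(r)=Ce^{-ar}$ with any $a>0$.
\end{Corollary}

\paragraph{Previously known results}
For independent percolation, the question of \cite{BS} was answered for a class of planar graphs in \cite{Koz}, for $d>4$ in \cite{DGRSY}, for $d>2$ in \cite{EST}, and for $d>1$ in \cite{Cut}. Hartarsky, Severo and Teixeira \cite{HST} extended the last result to independent percolation with inhomogeneous weights. Dependent models with polynomial decoupling were treated in \cite{Tei} under a local isoperimetric inequality, and in \cite{CT} under rough transitivity. Both papers assume polynomial growth.

The domination theorem of Liggett, Schonmann and Stacey \cite{LSS}, combined with the independent case, gives a version of Theorem~\ref{t:s} with $e^{-Cs}$ in place of $c\,s^{-\beta}$. Direct domination cannot do better. Indeed, if $s$ sites are closed together with probability $q$, then the law dominates Bernoulli$(p)$ only if $q\le(1-p)^s$. On $\Z^d$ one avoids this loss, for dependence of bounded Euclidean range, by applying \cite{LSS} to boxes. That is the step which a general graph lacks.

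\subsection{Idea of the proofs}

A Peierls argument on $G$ itself fails. There may be $e^{Cn}$ cutsets of size $n$, and only $n/v$ sites of such a cutset behave independently. We therefore work on a much sparser object, in three steps.
\begin{enumerate}[a)]
\item We construct a weighted network whose edges are paths in $G$. The paths are short enough to be open with high probability, and only a bounded total weight of them meets any $N(z)$. The network nevertheless satisfies an isoperimetric inequality with a constant independent of $v$. This is the Network Lemma~\ref{l:net}, the main new ingredient.
\item Because of the bounded load, a set of paths of weight $W$ is mostly blocked with probability at most $e^{-W/2}$.
\item A Peierls argument on the network concludes (Lemma~\ref{l:peierls}). It is adapted from \cite{HST}, which builds on the use in \cite{Cut} of Karger's contraction algorithm \cite{Kar}.
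\end{enumerate}

Section~\ref{s:aux} collects auxiliary facts. Section~\ref{s:red} proves the positive results assuming the two lemmas, which are established in Sections~\ref{s:net} and~\ref{s:peierls}. Section~\ref{s:ex} contains an application to models of unbounded range and the examples showing optimality.

\section{Notation and auxiliary results}\label{s:aux}

Unless stated otherwise, $G$ satisfies $\mathcal I(c_i,d)$, and constants $c,C$ depend only on $\Delta,c_i,d$.

\subsection{Volume}

Put $b_n=|B(x,n)|$ and $c'=c_i/\Delta\le1$. Then $b_{n+1}\ge b_n+c'b_n^{1-1/d}$, and so $b_{n+1}^{1/d}\ge b_n^{1/d}+c'/(2d)$. Hence
\begin{equation}\label{e:vol}
|B(x,n)|\ge c\,(n+1)^d .
\end{equation}

\subsection{Flows}

A \emph{flow} is a measure $\mu$ on finite oriented self-avoiding paths, where paths with a single vertex are allowed. We write $\mu(x\to y)$ for the mass of the paths from $x$ to $y$. The quantities $\mu(x\to\cdot)$, $\mu(\cdot\to y)$ and $\mu(A\to A')$ are defined in the same way. We write $\mu(\ni x)$ for the mass of the paths that visit $x$.

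A self-avoiding path that meets a set $N$ either starts in $B(N,r-1)$ or has at least $r$ vertices there. So if $|B(N,r-1)|\le v$, then
\begin{equation}\label{e:meet}
\mu(\text{paths meeting }N)\le v\Big(\sup_x\mu(x\to\cdot)+\frac1r\sup_x\mu(\ni x)\Big).
\end{equation}

\subsection{Two combinatorial tools}

We use the following results, together with the standard Chernoff bounds \cite{AS}. The countable versions follow from the finite ones by compactness.

\emph{Beck--Fiala theorem} \cite{BF}. Consider a family of finite subsets of a countable set $I$, with each element of $I$ in at most $n$ of them. Any real numbers $(z_i)_{i\in I}$ can each be rounded up or down to an integer so that the sum over every set of the family changes by at most $n$.

\emph{Lov\'asz local lemma} \cite{AS}. Consider countably many events, each of probability at most $p$ and each determined by finitely many of a family of independent $\{0,1\}$-valued variables. Suppose that each event shares variables with at most $n$ others, and that $ep(n+1)\le1$. Then some configuration avoids all the events.

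\section{Proof of the main theorems}\label{s:red}

A \emph{network} in $G$ consists of an infinite set $X\subset V$ of \emph{centres} and a family of \emph{links}. A link $e$ is a path in $G$, not necessarily self-avoiding, with both ends in $X$, and it has a weight $w(e)>0$. Finitely many links end at each centre. We regard the network as a multigraph on $X$. For $S\subset X$ we write $\partial_*S$ for the set of links with exactly one end in $S$. Put $\zeta=(d-1)/(2d)$.

\begin{Lemma}[Network Lemma]\label{l:net}
For every $\delta\in(0,1)$ there are $k$ and $v_0$, depending only on $\delta,\Delta,c_i,d$, such that the following holds. Let $N$ be a dependency system with $|B(N(x),r-1)|\le v$ for all $x$, where $v\ge v_0$. Then there are a network and an integer $\ell$ with
\begin{equation}\label{e:ell}
r\le\ell\le r\,v^\delta\,(v/r^d)^{1/(d-1)}
\end{equation}
such that:
\begin{enumerate}[(i)]
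\item each link has at most $3\ell$ steps, and each site is within distance $\ell$ of $X$;
\item for each $z\in V$, the links meeting $N(z)$ have total weight at most $k$;
\item $w(\partial_*S)\ge c_0|S|^\zeta$ for each finite $S\subset X$, where $c_0=c_0(d)>0$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{l:peierls}
Consider a network with $w(\partial_*S)\ge\psi(|S|)$ for every finite non-empty $S\subset X$, where $\psi$ is non-decreasing and
\begin{equation}\label{e:psi}
\psi(1)\ge4,\qquad \sum_{j\ge0}\frac{\log\psi(2^j)}{\psi(2^j)}\le\frac1{16}.
\end{equation}
Let $\B$ be a random set of links such that, for every finite set of links $\pi$,
\begin{equation}\label{e:ld}
\P\big[w(\pi\cap\B)\ge w(\pi)/2\big]\le e^{-w(\pi)/2}.
\end{equation}
Let $S_0\subset X$ be finite and non-empty. With probability at least $1-2e^{-\psi(|S_0|)/4}$, infinitely many centres can be reached from $S_0$ along links outside $\B$.
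\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
It suffices to prove the theorem with $c_*=1$ for all $v$ above a constant $v_1\ge1$. Indeed, sparseness is preserved when $v$ increases, so the general case then holds with $c_*=v_1^{-\eps-1/(d-1)}$.

Fix $\Lambda=\Lambda(d,\eps)$ so large that $\psi(n)=\Lambda c_0n^\zeta$ satisfies \eqref{e:psi} and $2e^{-\psi(1)/4}\le\eps/2$. Apply Lemma~\ref{l:net} with $\delta=\eps/2$, and multiply all weights by $\Lambda$. The links meeting any $N(z)$ now weigh at most $K=\Lambda k$, and $K$ does not depend on $r$ or $v$.

Let $\B$ be the set of links that contain a closed site. Mark every $r$-th vertex of each link $e$, starting with the first. This gives a set $Z_e$ of at most $4\ell/r$ sites, and if $e\in\B$ then one of them is spoiled. By \eqref{e:main} and \eqref{e:ell},
\[
\bar q:=4q\ell/r\le4v^{-\eps/2}.
\]
We take $v_1\ge v_0$ so large that $4\bar q\le e^{-2K}$ and $\bar q\le\eps/2$.

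To check \eqref{e:ld}, let $W=w(\pi)>0$ and $j=\lceil W/(4K)\rceil$. Define
\[
\Xi=\sum\ \prod_{i=1}^j w(e_i)\,\mathbf 1\{z_i\text{ is spoiled}\}.
\]
The sum is over the sequences $(e_i,z_i)_{i\le j}$ with $e_i\in\pi$, $z_i\in Z_{e_i}$, and $z_i\notin N(z_{i'})$ for $i\neq i'$. Sparseness gives $\E\,\Xi\le(W\bar q)^j$.

Suppose that $w(\pi\cap\B)\ge W/2$, and that $z_1,\dots,z_i$ have been chosen, with $i<j$. The links meeting $N(z_1)\cup\dots\cup N(z_i)$ weigh at most $(j-1)K<W/4$. So the other links of $\pi\cap\B$ weigh at least $W/4$, and each of them offers an admissible spoiled site $z_{i+1}$. Hence $\Xi\ge(W/4)^j$. By Markov's inequality, the probability in \eqref{e:ld} is at most $(4\bar q)^j\le e^{-2Kj}\le e^{-W/2}$.

Lemma~\ref{l:peierls} now shows that an infinite open cluster meets $S_0$ with probability at least $1-2e^{-\psi(|S_0|)/4}$. Letting $|S_0|\to\infty$, we see that $\P$ percolates. Finally, any site is joined to a centre $y$ by a path of at most $\ell$ steps. This path is open with probability at least $1-\bar q$. Taking $S_0=\{y\}$ gives the last assertion.
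\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dec} and of the first part of Theorem~\ref{t:s}]
An $s$-dependent law with $\sup_x\P[Y_x=0]\le q$ is $(1,s,q)$-sparse. This gives the first part of Theorem~\ref{t:s}.

For Theorem~\ref{t:dec}, take $N(x)=B(x,3r)$ and $v=\bar v(4r)$. If $z_1,\dots,z_j$ are at mutual distances larger than $3r$, then the balls $B(z_i,r-1)$ with $i<j$ are at distance at least $2r$ from $z_j$. Iterating $\mathcal D(\eta)$ shows that $\P$ is $(r,v,q)$-sparse with $q=\eta(r)+\bar v(r)(1-p_*)$. By \eqref{e:rate} we can choose $r$, and then $p_*$, so that \eqref{e:main} holds.
\end{proof}

\section{Proof of the Network Lemma}\label{s:net}

We first spread unit mass from every site along short paths with low congestion. We then use such a flow to attach every site to a sparse set of centres. Finally, we cut the flows of all larger scales into short pieces and attach both ends of each piece to centres.

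\subsection{Spreading mass along short paths}

The proof of the next lemma uses the duality and region-growing method of Leighton and Rao \cite{LR}; see also \cite{ENRS}. The bounds we need must depend only on $M$, and must include the length of every path.

\begin{Lemma}\label{l:spread}
There is $C_1\ge3$ such that, with $\ell(M)=\lceil C_1M^{1/d}\log^2M\rceil$, the following holds. For every integer $M\ge2$ there is a flow $\mu$, carried by paths of at most $\ell(M)$ steps, such that for all $x,y\in V$
\[
\mu(x\to\cdot)\in[1,3],\qquad \mu(\cdot\to x)\in[1,3],\qquad \mu(x\to y)\le\frac4M,\qquad \mu(\ni x)\le\ell(M).
\]
\end{Lemma}

\begin{proof}
Put $\phi=c_iM^{-1/d}$, so that $|\partial S|\ge\phi|S|$ whenever $|S|\le M$. Let
\[
L=\lceil CM^{1/d}\log M\rceil,\qquad g=\log(2\Delta ML),\qquad T=4g(1+\log L)/\phi .
\]
We take $C$ so large that $L\ge4(\Delta+1)g/\phi$ and, by \eqref{e:vol}, $|B(x,L)|\ge M$ for all $x$. Let $\mathcal K$ be the set of flows on paths of at most $L$ steps with $\mu(x\to\cdot)=1$ and $\mu(x\to y)\le1/M$ for all $x,y$. We first show that some $\mu_0\in\mathcal K$ sends mass at most $T$ through every edge.

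\emph{Step 1: duality.} The set $\mathcal K$ is a product of non-empty compact convex sets of finite dimension, and the mass through an edge is a finite sum. If there is no such $\mu_0$, then by compactness the constraints on some finite set of edges are already infeasible. By separation, there is a finitely supported $b:E\to[0,\infty)$ such that
\begin{equation}\label{e:dual}
\sum_\gamma\mu(\gamma)\,b(\gamma)>T\sum_eb(e)\qquad\text{for all }\mu\in\mathcal K,
\end{equation}
where $b(\gamma)=\sum_{e\in\gamma}b(e)$.

Let $\rho(x)$ be the least $\tau\ge0$ such that $M$ distinct sites can be reached from $x$ by paths $\gamma$ with at most $L$ steps and $b(\gamma)\le\tau$. Then $\rho$ is finitely supported. Sending mass $1/M$ along $M$ such paths from each $x$ defines a flow in $\mathcal K$. For this flow, the left side of \eqref{e:dual} is at most
\[
\sum_x\rho(x)=\int_0^\infty|U_\tau|\,d\tau,\qquad\text{where } U_\tau=\{x:\rho(x)>\tau\}.
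\]
For $\tau>0$ set $b_\tau(e)=\min\{b(e)/\tau,1\}\,\mathbf 1\{\tau<Lb(e)\}$. Then $\int_0^\infty b_\tau(e)\,d\tau=(1+\log L)\,b(e)$. So \eqref{e:dual} is contradicted once we prove
\begin{equation}\label{e:U}
|U_\tau|\le\frac{4g}\phi\sum_eb_\tau(e).
\end{equation}

\emph{Step 2: region growing.} Give each edge the length $\lambda(e)=\max\{b(e)/\tau,1/L\}$, and note that $\min\{\lambda(e),1\}\le1/L+b_\tau(e)$. A path of $\lambda$-length at most $1$ has at most $L$ steps and satisfies $b(\gamma)\le\tau$. Hence the $\lambda$-ball of radius $1$ around a site of $U_\tau$ has fewer than $M$ sites.

We cover $U_\tau$ by disjoint regions, chosen one after another. Let $H$ be the graph induced on the sites not yet covered, and let $x\in U_\tau$ be one of these sites. For $u\in[0,1]$, let $D_u$ be the closed $\lambda$-ball of radius $u$ around $x$ in $H$. Let $\partial_HD_u$ be its edge boundary in $H$, and let $E_H(D_u)$ be the set of edges of $H$ that touch it. Define
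\[
F(u)=\frac1L+\int_0^u|\partial_HD_{u'}|\,du'\le\frac1L+\sum_{e\in E_H(D_u)}\min\{\lambda(e),1\}.
\]
The inequality holds because an edge $e$ lies in $\partial_HD_{u'}$ only for $u'$ in an interval of length at most $\lambda(e)$. In particular $F(1)\le2\Delta M$, so $\int_0^1F'/F\le g$. Therefore some $u\in[0,1]$ satisfies
\[
|\partial_HD_u|\le gF(u)\le g\Big(\frac{\Delta+1}L|D_u|+\sum_{e\in E_H(D_u)}b_\tau(e)\Big).
\]
We take this $D_u$ as the next region.

Let $S_1,\dots,S_n$ be the regions and $H_1,\dots,H_n$ the corresponding graphs. The sets $E_{H_i}(S_i)$ are disjoint. Each edge of $\partial S_i$ lies in $\partial_{H_j}S_j$ for some $j\le i$, and each edge lies in at most two of the sets $\partial S_i$. Since $|S_i|<M$,
\[
\phi\sum_i|S_i|\le\sum_i|\partial S_i|\le2g\Big(\frac{\Delta+1}L\sum_i|S_i|+\sum_eb_\tau(e)\Big).
\]
By the choice of $L$, the first term on the right is at most half of the left side. This proves \eqref{e:U}, so $\mu_0$ exists.

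\emph{Step 3: controlling the endpoints.} Let $R(y)=\mu_0(\cdot\to y)$. Whenever a path ends at a site $y$ with $R(y)>1$, append to it the reversal of an independent path, drawn from $\mu_0$ conditioned to end at $y$. Then erase loops.

The appended paths have total measure at most the reversal of $\mu_0$. So the mass through each edge is now at most $2T$, and each site receives mass at most $2$. Each site still sends mass $1$. The mass from $x$ to $x'$ is at most
\[
\frac1M+\sum_{y:R(y)>1}\mu_0(x\to y)\,\frac{\mu_0(x'\to y)}{R(y)}\le\frac2M .
\]
Let $\mu$ be the sum of this flow and its reversal. Its paths have at most $2L$ steps, and $\mu(\ni x)\le3+4\Delta T$. Both numbers are at most $\ell(M)$ if $C_1$ is large enough.
\end{proof}

\subsection{Choosing the centres}

We now fix the parameters
\[
t=v^{\delta(d-1)/(d+2)},\qquad M=\big\lceil(t^3v/r)^{d/(d-1)}\big\rceil,\qquad m=M/t,\qquad \ell=\ell(M).
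\]
We have $v\ge|B(x,r-1)|\ge r$, and $v\ge cr^d$ by \eqref{e:vol}. In particular $t^3\le M\le2v^{4d/(d-1)}$. Thus, if $v_0$ is large enough,
\[
t\ge512,\qquad \ell+4\le M^2,\qquad M^{1/d}\le\ell\le tM^{1/d}/13 .
\]
Since $(v/r)^{1/(d-1)}=r(v/r^d)^{1/(d-1)}$, the last two inequalities give \eqref{e:ell} for large $v_0$. Since $M^{1-1/d}\ge t^3v/r$, they also give
\begin{equation}\label{e:load}
13\,v\ell/r\le m/t .
\end{equation}

Take the flow $\mu$ of Lemma~\ref{l:spread}. We round it so that few paths pass through any site. Each path contributes to at most $\ell+4$ of the sums $\mu(x\to\cdot)$, $\mu(\cdot\to y)$, $\mu(x\to y)$ and $\mu(\ni z)$. Apply the Beck--Fiala theorem to $M^3\mu$. It gives a flow $\nu$ with values in $M^{-3}\Z$, carried by the support of $\mu$, for which each of these sums has changed by at most $1/M$. Thus
\begin{equation}\label{e:nu}
\nu(x\to\cdot),\ \nu(\cdot\to x)\in[\tfrac12,4],\qquad \nu(x\to y)\le\frac5M,\qquad \nu(\ni x)\le2\ell .
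\end{equation}

\begin{Lemma}\label{l:centres}
There is $k_0=k_0(\delta,d)$ such that, if $v_0$ is large enough, some $X\subset V$ satisfies, for all $x,z\in V$,
\[
h(x):=m\,\nu(x\to X)\in[\tfrac14,8],\qquad \nu(\text{paths that meet $N(z)$ and end in $X$})\le4k_0 .
\]
\end{Lemma}

\begin{proof}
Put each site in $X$ independently with probability $1/m$. By \eqref{e:nu}, $h(x)$ is a sum of independent terms in $[0,5/t]$, with mean in $[\frac12,4]$. So the first condition fails at $x$ with probability at most $2e^{-t/80}$.

The second quantity is a sum of independent terms in $[0,4]$. By \eqref{e:meet}, \eqref{e:nu} and \eqref{e:load}, its mean is at most $6v\ell/(rm)\le1/t$. So the second condition fails at $z$ with probability at most $(e/(4tk_0))^{k_0}\le t^{-k_0}$.

At most $2\ell M^3$ paths in the support of $\nu$ visit any given site. By the symmetry of $N$, each of them meets $N(z)$ for at most $(\ell+1)v$ sites $z$. Hence, for large $v$, each failure event shares variables with at most $v^{C_2}$ others, where $C_2$ depends only on $d$. Choose $k_0$ so that $t^{k_0}\ge v^{C_2+1}$, and apply the local lemma.
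\end{proof}

Fix such a set $X$. For $x\in V$, let $\sigma_x$ be the probability measure that gives mass $m\nu(\gamma)/h(x)$ to each path $\gamma$ from $x$ to $X$. Its existence shows that $\dist(x,X)\le\ell$, so $X$ is infinite. We have $m\nu\!/8\le\sigma_x\le4m\nu$ on the paths from $x$ to $X$. Hence, for $y\in X$ and $z\in V$,
\begin{equation}\label{e:sigma}
\frac m{16}\le\sum_x\sigma_x(\text{ends at }y)\le16m,\qquad \sum_x\sigma_x(\text{meets }N(z))\le16k_0m .
\end{equation}

\subsection{Building the links}

For $j\ge0$, let $\mu_j$ be the flow of Lemma~\ref{l:spread} for $M_j=2^jM$, and put
\[
\ell_j=\ell(M_j),\qquad a_j=\frac{\ell}{(j+1)^2\,\ell_j}.
\]
Cut each path at the interior vertices whose index lies in a uniformly random residue class modulo $\ell$. The resulting pieces have at most $\ell$ steps. Let $\mu_j'$ be the expected measure of the pieces obtained from $\mu_j$. Let $\kappa$ be the sum of $\sum_ja_j\mu_j'$ and a unit mass on every path with a single vertex.

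Each interior vertex of a path is a cut point with probability $1/\ell$, and each vertex lies in at most two pieces. Therefore
\[
\kappa(x\to\cdot),\ \kappa(\cdot\to x)\le1+\sum_ja_j\Big(3+\frac{\ell_j}\ell\Big)\le8,\qquad \kappa(\ni x)\le1+2\sum_ja_j\ell_j\le5\ell .
\]
By \eqref{e:meet} and \eqref{e:load}, it follows that $\kappa(\text{paths meeting }N(z))\le m$.

Let $A\subset V$ be finite and suppose that $M_j\ge8|A|$. Then $\mu_j(A\to A^c)\ge|A|(1-4|A|/M_j)\ge|A|/2$. Every path from $A$ to $A^c$ has a piece that starts in $A$ and ends in $A^c$. So
\begin{equation}\label{e:cut}
\kappa(A\to A^c)\ge a_j|A|/2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:net}]
The links are indexed by triples $(\gamma_1,\gamma_2,\gamma_3)$. Here $\gamma_2$ goes from a site $x$ to a site $y$, $\gamma_1$ goes from $x$ to $X$, and $\gamma_3$ goes from $y$ to $X$. The link follows $\gamma_1$ backwards, then $\gamma_2$, then $\gamma_3$. Its weight is
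\[
w=\frac1m\,\sigma_x(\gamma_1)\,\kappa(\gamma_2)\,\sigma_y(\gamma_3),
\]
and triples of weight zero are discarded. Property (i) is clear, and it implies that finitely many links end at each centre. By \eqref{e:sigma}, the links meeting $N(z)$ weigh at most
\[
\frac1m\,(m+2\cdot8\cdot16k_0m)=1+256k_0=:k .
\]
This is (ii).

For (iii), let $S\subset X$ have $n\ge1$ elements. Put $f(x)=\sigma_x(\text{ends in }S)$, $\|f\|=\sum_xf(x)$ and $A=\{f>1/2\}$. By \eqref{e:sigma} we have $mn/16\le\|f\|\le16mn$. Counting the links that start in $S$ and end outside it,
\[
w(\partial_*S)\ge\frac1m\sum_{x,y}\kappa(x\to y)\,f(x)\,(1-f(y)).
\]

\emph{Case 1: $\sum_{x\notin A}f(x)\ge\|f\|/2$.} The terms with $x=y\notin A$ already give $w(\partial_*S)\ge\|f\|/(4m)\ge n/64$.

\emph{Case 2: $\sum_{x\in A}f(x)>\|f\|/2$.} Then $mn/32\le|A|\le32mn$. Let $j\ge0$ be minimal with $M_j\ge8|A|$. Either $j=0$ or $2^j<16|A|/M\le512n/t$, so in both cases $2^j\le n$. Also $\ell_j\le2^{1+j/d}(j+1)^2\ell$. The terms with $x\in A$ and $y\notin A$, together with \eqref{e:cut}, give
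\[
w(\partial_*S)\ge\frac{a_j|A|}{8m}\ge\frac{a_jn}{256}\ge\frac{n^{1-1/d}}{512\,(1+\log_2n)^4}.
\]
In both cases $w(\partial_*S)\ge c_0n^\zeta$ for some $c_0=c_0(d)>0$.
\end{proof}

\section{Proof of Lemma~\ref{l:peierls}}\label{s:peierls}

The cohesive cuts and the coupling through exponential timers used below are due to \cite{HST}. Contracting the smallest part first is due to \cite{Cut}. We give the argument in full because we must carry the dependent set $\B$ through it.

Fix a finite $U$ with $S_0\subset U\subset X$. Contract $S_0$ to one vertex and $X\setminus U$ to another, and call these two vertices \emph{terminals}. A \emph{cut} is a set of vertices that contains the first terminal and not the second. Every cut $S$ has $w(\partial_*S)\ge\psi(|S_0|)$. Every non-empty set $T$ of non-terminal vertices has $w(\partial_*T)\ge\psi(|T|)\ge4$.

Let $\mathcal E$ be the event that no path of links outside $\B$ joins the terminals. By local finiteness, it suffices to prove $\P[\mathcal E]\le2e^{-\psi(|S_0|)/4}$ and let $U$ increase to $X$.

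\paragraph{Cohesive cuts.}
Give each link $e$ an independent exponential timer of rate $w(e)$, independent of $\B$. Call $e$ \emph{active} if its timer is at most $1$. A cut $S$ is \emph{sealed} if every active link of $\partial_*S$ belongs to $\B$. It is \emph{cohesive} if, for every non-empty set $T$ of non-terminal vertices with $w(\partial_*T\setminus\partial_*S)<1$, some link of $\partial_*T\setminus\partial_*S$ is active.

On $\mathcal E$ there is a sealed cut. A sealed cut $S$ that minimizes $w(\partial_*S)$ is cohesive. Indeed, if $T$ violated the definition, then the cut $S\triangle T$, whose boundary is $\partial_*S\triangle\partial_*T$, would be sealed. Its boundary would be lighter, since $w(\partial_*T)\ge4$.

Cohesion of $S$ depends only on the timers outside $\partial_*S$, so it is independent of $S$ being sealed. By \eqref{e:ld},
\[
\P[S\text{ is sealed}]=\E\big[e^{-w(\partial_*S\setminus\B)}\big]\le2e^{-w(\partial_*S)/2}.
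\]
Therefore
\begin{equation}\label{e:union}
\P[\mathcal E]\le\sum_S2e^{-w(\partial_*S)/2}\,\P[S\text{ is cohesive}].
\end{equation}

\paragraph{A random cut.}
Start from the partition into singletons. At step $i$, select a smallest part $T_i$ containing no terminal, breaking ties by a fixed rule. Choose a link $e_i\in\partial_*T_i$ with probability proportional to its weight, and merge the two parts that it joins. Stop when two parts remain, and let $\Sigma$ be the part of the first terminal.

Fix a cut $S$, and put $a_i=w(\partial_*T_i\cap\partial_*S)$ and $b_i=w(\partial_*T_i\setminus\partial_*S)$. We have $\Sigma=S$ exactly when no $e_i$ lies in $\partial_*S$. Hence
\begin{equation}\label{e:sigmaS}
\P[\Sigma=S]=\sum_{(e_i)}\prod_i\frac{w(e_i)}{a_i+b_i},
\end{equation}
where the sum is over the complete sequences of choices that avoid $\partial_*S$.

Now run the contraction using the timers instead. At step $i$, let the timers of $\partial_*T_i\setminus\partial_*S$ run down until one expires, and merge along that link. The other timers are paused, and none is reset. If $S$ is cohesive, this procedure never gets stuck, and every step with $b_i<1$ lasts at most one unit of time.

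By the memoryless property, given the past, step $i$ chooses a given link $e$ with probability $w(e)/b_i$. It does so within one unit of time with probability $(1-e^{-b_i})w(e)/b_i\le w(e)$. It follows that
\begin{equation}\label{e:coh}
\P[S\text{ is cohesive}]\le\sum_{(e_i)}\prod_i\frac{w(e_i)}{\max\{b_i,1\}},
\end{equation}
with the sum over the same sequences as in \eqref{e:sigmaS}.

\paragraph{Comparing the two sums.}
Write $\psi_i=\psi(|T_i|)$, so that $a_i+b_i\ge\psi_i\ge4$. We claim that
\[
\log\frac{a_i+b_i}{\max\{b_i,1\}}\le2a_i\,\frac{\log\psi_i}{\psi_i}.
\]
If $a_i\le b_i$, the left side is at most $a_i/b_i\le2a_i/\psi_i$. If $a_i>b_i$, it is at most $\log(2a_i)$. In that case $2a_i\ge\psi_i$, and the claim follows because $u\mapsto(\log u)/u$ decreases on $[4,\infty)$.

A selected part merges with a part that is at least as large or that contains a terminal. So, for each $j$, a vertex lies in at most one selected part of size in $[2^j,2^{j+1})$. Each link has two ends, so the $a_i$ of these parts add up to at most $2w(\partial_*S)$. By \eqref{e:psi},
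\[
\sum_i\log\frac{a_i+b_i}{\max\{b_i,1\}}\le4w(\partial_*S)\sum_{j\ge0}\frac{\log\psi(2^j)}{\psi(2^j)}\le\frac{w(\partial_*S)}4 .
\]
Comparing \eqref{e:sigmaS} with \eqref{e:coh} gives $\P[S\text{ is cohesive}]\le e^{w(\partial_*S)/4}\,\P[\Sigma=S]$. Inserting this in \eqref{e:union},
\[
\P[\mathcal E]\le\sum_S2e^{-w(\partial_*S)/4}\,\P[\Sigma=S]\le2e^{-\psi(|S_0|)/4}.
\]
This proves the lemma. \qed

\section{Examples}\label{s:ex}

\subsection{Germ-grain models and loop soups}

The Network Lemma also applies to some models of unbounded range. In the next statement the rate $a$ may be arbitrarily small.

\begin{Proposition}
Let $G$ satisfy $\mathcal I(c_i,d)$. Let $\xi$ be a measure on the finite connected subsets of $V$ such that $A=\sup_x\sum_{H\ni x}\xi(H)e^{a|H|}$ is finite for some $a>0$. Close the sites covered by a Poisson process of intensity $u\xi$. If $u>0$ is small enough, the resulting law percolates.
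\end{Proposition}

\begin{proof}
Take $\Lambda$ and $K$ as in the proof of Theorem~\ref{t:main}, with $\eps=1/2$. Let $\rho=\lceil4K/a\rceil$. Apply Lemma~\ref{l:net} with $r=1$, $N(z)=B(z,\rho)$ and $v=\max\{\bar v(\rho),v_0\}$, and multiply the weights by $\Lambda$. Let $\B$ be the set of links containing a closed site.

Fix a finite set of links $\pi$, and let $w_H$ be the weight of the links of $\pi$ that meet $H$. By walking around a spanning tree, we can cover $H$ with at most $1+2|H|/\rho$ balls of radius $\rho$. So $2w_H\le2K+a|H|$. The exponential formula for Poisson processes gives
\[
\log\E\,e^{2w(\pi\cap\B)}\le u\sum_H\xi(H)(e^{2w_H}-1)\le2ue^{2K}\sum_H\xi(H)\,w_H\,e^{a|H|}\le2ue^{2K}(3\ell+1)A\,w(\pi).
\]
For small $u$ the right side is at most $w(\pi)/2$. Then \eqref{e:ld} follows from Markov's inequality, and Lemma~\ref{l:peierls} applies.
\end{proof}

The loop soup of \cite[Section~7.1]{CT} satisfies this hypothesis for every positive killing rate. So at low intensity its vacant set percolates on every graph of bounded degree and isoperimetric dimension larger than one.

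\subsection{Random spheres}\label{ss:spheres}

We prove the second part of Theorem~\ref{t:s}. Here constants may also depend on those in $|B(x,n)|\asymp n^d$.

Fix a large $n$, and let $Z$ be a maximal set of sites at mutual distances larger than $n$. The balls $B(z,n)$, $z\in Z$, cover $V$. By comparing volumes, every ball of radius $3n$ contains at most $C$ points of $Z$.

For each $z\in Z$, at least $n/2$ of the spheres $\{x:\dist(z,x)=j\}$ with $n<j\le2n$ have at most $Cn^{d-1}$ sites. Close each of these spheres independently with probability $J/n$, where $J$ is a constant to be chosen. A site lies on at most $C$ of the spheres. So the law is $s$-dependent with $s=Cn^{d-1}$, and
\[
\P[Y_x=0]\le CJ/n\le CJs^{-1/(d-1)} .
\]

Call $z$ \emph{unguarded} if none of its spheres is selected. These events are independent, and each has probability at most $e^{-J/2}$. If an infinite open self-avoiding path meets $B(z,n)$, then it crosses all the spheres of $z$, so $z$ is unguarded. Such a path therefore yields an infinite cluster of unguarded points in the graph on $Z$ that joins points at distance at most $2n+1$. This graph has degrees at most $C$. So for a large constant $J$ there is almost surely no infinite open cluster. If $\beta<1/(d-1)$, then for any $c>0$ we have $CJs^{-1/(d-1)}\le cs^{-\beta}$ once $n$ is large. \qed

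\subsection{A thin horn}\label{ss:horn}

\begin{Proposition}
Let $1<d<d_u$. There is a graph of bounded degree that satisfies $\mathcal I(c,d)$ and $\bar v(r)\le Cr^{d_u}$, and has a site $o$ with the following property. For every $J\ge1$ and arbitrarily large $r$, there is an $(r,v,q)$-sparse law with
\[
N(x)=B(x,3r),\qquad v=Cr^{d_u},\qquad q\le CJ\,r^{-(d_u-d)/(d-1)},
\]
under which $o$ lies in an infinite open cluster with probability at most $e^{-J}$. The constants depend only on $d$ and $d_u$.
\end{Proposition}

\begin{proof}
The construction is modelled on Laakso's spaces \cite{Laa}. Put $a=d-1$, $b=d_u-1$ and $k(n)=\lfloor a\log_2n\rfloor$. For $n\ge1$, layer $n$ consists of the binary words of length $k(n)$. Let $o$ be the only site of layer $1$.

Join each word in layer $n$ to its extensions in layer $n+1$. Within layer $n$, join two words that differ only in digit $j$ if $n$ is an odd multiple of $2^{\lceil j/b\rceil}$. At most $b+1$ digits can be flipped in any one layer, so the degrees are bounded. Digit $j$ can be flipped at least once in any $4\cdot2^{j/b}$ consecutive layers in which it is present. By going up and coming back down, we see that layer $n$ has diameter at most $Cn^{a/b}$ in the metric of the graph.

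\emph{Growth.} Consider a ball of radius $\rho\ge1$ centred in layer $n$. If $n\le2\rho$, it has at most $C\rho^d$ sites. Otherwise, $k(\cdot)$ varies by at most $C$ over the layers that the ball meets. At most one of these layers has an index divisible by a power of $2$ larger than $2\rho$. So at most $b\log_2(2\rho)+C$ digits vary within the ball, and it has at most $C\rho^{1+b}$ sites.

\emph{Isoperimetry.} Fix an integer $h\ge1$. From each site, say in layer $n$, send unit mass along a random path that climbs to a uniformly chosen layer in $[n+2h,n+3h)$. The path chooses new digits uniformly, and flips each digit that it can flip with probability $1/2$.

These moves preserve uniformity on layers, and the layers do not shrink. So each starting layer sends mass at most $1$ through a given edge, and each edge carries total mass at most $3h$. Between layers $n+h$ and $n+2h$, every digit $j\le a\log_2h-C$ is resampled. Hence the path ends at a given site with probability at most $Ch^{-d}$. For a finite set $A$ and $h=\lceil C|A|^{1/d}\rceil$, at least half of the mass sent from $A$ ends outside $A$. This gives $|A|/2\le3h|\partial A|$, which is $\mathcal I(c,d)$.

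\emph{The law.} Take $n\ge J$, and close each layer with index in $[n,2n)$ independently with probability $J/n$. Let $r=\lceil Cn^{a/b}\rceil$ bound the diameters of these layers. Balls of radius $r-1$ whose centres are more than $3r$ apart do not meet a common one of these layers, so their states are independent. Each such ball meets fewer than $2r$ layers. The law is therefore sparse with
\[
q=2rJ/n\le CJ\,r^{1-b/a}=CJ\,r^{-(d_u-d)/(d-1)} .
\]
An infinite path from $o$ crosses every layer. All the layers are open with probability $(1-J/n)^n\le e^{-J}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{BS} I.~Benjamini and O.~Schramm. Percolation beyond $\Z^d$, many questions and a few answers. \emph{Electron. Comm. Probab.} 1 (1996), 71--82.

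\bibitem{CT} E.~Candellero and A.~Teixeira. Percolation and isoperimetry on roughly transitive graphs. arXiv:1507.07765.

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana} 9 (1993), 293--314.

\bibitem{Cut} \emph{Isoperimetric dimension $>1$ implies $p_c<1$}, and its addendum, 2026. Cited here as described in \cite{HST}, where they are references [Cut26a] and [Cut26b].

\bibitem{DGRSY} H.~Duminil-Copin, S.~Goswami, A.~Raoufi, F.~Severo and A.~Yadin. Existence of phase transition for percolation using the Gaussian free field. \emph{Duke Math. J.} 169 (2020), 3539--3563.

\bibitem{EST} P.~Easo, F.~Severo and V.~Tassion. Counting minimal cutsets and $p_c<1$. arXiv:2412.04539.

\bibitem{ENRS} G.~Even, J.~Naor, S.~Rao and B.~Schieber. Divide-and-conquer approximation algorithms via spreading metrics. \emph{J. ACM} 47 (2000), 585--616.

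\bibitem{HST} I.~Hartarsky, F.~Severo and A.~Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768.

\bibitem{Kar} D.~R.~Karger. Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. \emph{Proc. 4th ACM--SIAM Symposium on Discrete Algorithms} (1993), 21--30.

\bibitem{Koz} G.~Kozma. Percolation, perimetry, planarity. \emph{Rev. Mat. Iberoamericana} 23 (2007), 671--676.

\bibitem{Laa} T.~J.~Laakso. Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality. \emph{Geom. Funct. Anal.} 10 (2000), 111--123.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46 (1999), 787--832.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{Tei} A.~Teixeira. Percolation and local isoperimetric inequalities. arXiv:1409.5923.

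\bibitem{Tro} V.~I.~Trofimov. Graphs with polynomial growth. \emph{Math. USSR-Sb.} 51 (1985), 405--417.

\bibitem{TW} J.~Tykesson and D.~Windisch. Percolation in the vacant set of Poisson cylinders. \emph{Probab. Theory Related Fields} 154 (2012), 165--191.

\bibitem{Woe} W.~Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\end{thebibliography}
\end{document}
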